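\documentclass[conference]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand*{\lon}{\mskip1mu{:}\mskip1mu}
\newcommand{\Ingl}{\mathrm{Ingl}}

\title{Six Equally Likely Outcomes Show that\\
the Entropy Region is not Closed Under Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\pagestyle{plain}

\begin{abstract}
We give a short, self-contained proof of Kaced's theorem that polymatroid
duality does not preserve the entropy region for $n\ge5$. The counterexample
is the uniform distribution on six binary vectors. It is verified by reading
conditional independences off a table, without evaluating any entropy.
\end{abstract}

\section{Introduction}

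Consider discrete random variables $(X_i)_{i\in N}$ of finite entropy, where
$|N|=n$. Their \emph{entropic vector} is the set function $h(J)=H(X_J)$,
$J\subseteq N$. Limits of entropic vectors are called \emph{almost entropic},
and they form the \emph{entropy region}. A linear inequality that holds for all
entropic vectors holds on the whole region by continuity.

Every entropic vector is a polymatroid \cite{fujishige}, and every polymatroid
$f$ on $N$ has a dual
\[
  f^\perp(J)=f(N\setminus J)-f(N)+\sum_{j\in J}f(j).
\]
Kaced \cite{kaced}, settling a question that goes back to Mat\'u\v{s}
\cite{matus-asc}, proved that this operation can lead out of the entropy
region.

\begin{theorem}[Main Theorem]\label{thm:main}
For every $n\ge5$ there is an entropic vector $h$ on $n$ variables such that
$h^\perp$ is not almost entropic. Hence the entropy region is not closed under
duality.
\end{theorem}

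Kaced dualizes the MMRV inequality \cite{MMRV} and refutes the result with a
family of distributions on eight outcomes, depending on a small parameter
$\varepsilon$. Two terms of opposite signs survive, and a symbolic computation
shows that they have orders $\varepsilon$ and $\varepsilon^2$. Csirmaz
\cite{csirmaz} gives a detailed account of this example and applies it to
secret sharing. Wu, Liu and Kang \cite{WLK} extended the theorem to $n=4$, with
a distribution on ten outcomes whose dual violates the Zhang--Yeung inequality
\cite{ZY98}. According to Sun \cite[Section~4]{sun}, they established the
violation numerically. Sun certifies it exactly by comparing two integers of
$2175$ digits.

These proofs all have to weigh positive entropy terms against negative ones. We
keep Kaced's plan of dualizing an inequality, but we change the inequality and
the distribution so that nothing has to be weighed: one side is exactly zero
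and the other is positive. The proof uses no parameter, no asymptotics and no
numerical estimate.

Section~\ref{sec:prelim} records the identities we need.
Section~\ref{sec:main} proves the inequality and then the theorem, assuming
only the basic properties of Shannon entropy.

\section{Preliminaries and Properties}\label{sec:prelim}

Juxtaposition denotes union, and we identify variables with their indices. For
a set function $f$ with $f(\varnothing)=0$, put
\[
  I_f(X\lon Y|Z)=f(XZ)+f(YZ)-f(XYZ)-f(Z).
\]
When $f$ is the entropic vector of the variables at hand, we drop the
subscript. The quantity is then the conditional mutual information. It is
non-negative, and it vanishes exactly when $X$ and $Y$ are independent
given~$Z$.

\subsection{Duality and conditioning}

Duality complements the conditioning set. This fact is standard and is also the
starting point of \cite{kaced}.

\begin{proposition}\label{prop:dual}
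If $N$ is the disjoint union of $X,Y,Z,W$, then
$I_{f^\perp}(X\lon Y|Z)=I_f(X\lon Y|W)$.
\end{proposition}
\begin{IEEEproof}
On the left, the terms $f(N)$ and the sums over singletons cancel. The
complements of $XZ$, $YZ$, $XYZ$, $Z$ are $YW$, $XW$, $W$, $XYW$, so what
remains is $f(YW)+f(XW)-f(W)-f(XYW)$.
\end{IEEEproof}

\subsection{Two forms of the Ingleton quantity}

The Ingleton quantity \cite{ingleton} of $A,B,C,D$ is
\begin{align*}
\Ingl={}&H(AB)+H(AC)+H(AD)\\
        &+H(BC)+H(BD)-H(A)-H(B)\\
        &-H(CD)-H(ABC)-H(ABD).
\end{align*}
We use two of its well-known forms, both checked by expanding the four terms:
\begin{align}
\Ingl={}&I(B\lon C|A)+I(A\lon B|D)\notag\\
        &+I(C\lon D)-I(B\lon C),\label{eq:form1}\\
\Ingl={}&I(C\lon D|A)+I(C\lon D|B)\notag\\
        &+I(A\lon B|CD)-I(C\lon D|AB).\label{eq:form2}
\end{align}

\section{Main result}\label{sec:main}

The following inequality is a known companion of the MMRV inequality, and is
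among those of Mat\'u\v{s} \cite{matus-inf}. We prove it in full, by the method
of Zhang and Yeung \cite{ZY98}.

\begin{lemma}\label{lem:ineq}
All random variables $A,B,C,D,E$ satisfy
\begin{multline}\label{eq:ineq}
I(C\lon D|AB)\le I(C\lon D|A)+I(C\lon D|B)+I(A\lon B|CD)\\
 +I(B\lon C|E)+I(B\lon E|C)+I(C\lon E|B).
\end{multline}
\end{lemma}
\begin{IEEEproof}
Let $\Delta$ be the sum of the last three terms. By \eqref{eq:form2}, we must
show that $\Ingl+\Delta\ge0$.

Now $\Ingl$ depends only on the law of $(A,B,C,D)$, and $\Delta$ only on the
law of $(B,C,E)$. Replacing the joint law $p$ by $p(a,b,c,d)\,p(e|b,c)$ changes
neither. We may therefore assume that $E$ is independent of $AD$ given $BC$.

For $S\subseteq\{A,B,C,D\}$ put $g(S)=I(S\lon E)=H(S)-H(S|E)$. The function $g$
is non-decreasing, and by our assumption its maximum is $m=g(BC)$. So for
subsets $X,Y,Z$ of $\{A,B,C,D\}$,
\begin{align*}
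I(X\lon Y|Z)&=I(X\lon Y|ZE)+I_g(X\lon Y|Z)\\
            &\ge g(X)+g(Y)-g(Z)-m.
\end{align*}
In particular,
\begin{align*}
I(B\lon C|A)&\ge g(B)+g(C)-g(A)-m,\\
I(A\lon B|D)&\ge g(A)+g(B)-g(D)-m,\\
I(C\lon D)  &\ge g(C)+g(D)-m.
\end{align*}
On the other hand, the chain rule gives
\begin{align*}
I(B\lon C|E)-I(B\lon C)&=m-g(B)-g(C),\\
I(B\lon E|C)&=m-g(C),\\
I(C\lon E|B)&=m-g(B).
\end{align*}
Add these six lines. The left sides sum to $\Ingl+\Delta$ by \eqref{eq:form1},
and the right sides sum to~$0$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Let $(A,B,C,D,E)$ be a uniformly random row of the table
\[
\begin{array}{c|c|c|c|c}
A&B&C&D&E\\
\hline
0&0&0&0&0\\
0&1&1&0&0\\
1&0&0&1&0\\
1&1&0&0&0\\
\hline
0&1&0&0&1\\
0&0&1&0&1
\end{array}
\]
and let the other $n-5$ variables be constant. Let $h$ be the entropic vector
of these $n$ variables.

Suppose that $h^\perp$ is almost entropic, so that it satisfies
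\eqref{eq:ineq}. Apply Proposition~\ref{prop:dual} to each term, and omit the
constant variables from the conditions. We obtain, for the distribution in the
table,
\begin{multline}\label{eq:dual}
I(C\lon D|E)\le I(C\lon D|BE)+I(C\lon D|AE)+I(A\lon B|E)\\
 +I(B\lon C|AD)+I(B\lon E|AD)+I(C\lon E|AD).
\end{multline}

\emph{The first three terms on the right vanish.} Given $E=1$, both $A$ and $D$
are constant, so this event contributes nothing to them. Given $E=0$, the bits
$A$ and $B$ are independent, $C$ indicates the event $A<B$, and $D$ indicates
the event $A>B$. Fixing either $A$ or $B$ rules out one of these two events,
and so makes $C$ or $D$ constant.

\emph{The last three terms vanish.} Given $(A,D)=(0,0)$, the triple $(B,C,E)$
is uniform on $\{000,110,101,011\}$, so its three bits are pairwise
independent. Any other value of $(A,D)$ that occurs determines the row.

\emph{The left side is positive.} Given $E=0$, each of the events $C=1$ and
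$D=1$ can occur, but they cannot occur together. So $C$ and $D$ are not
independent given~$E$.

This contradicts \eqref{eq:dual}.
\end{IEEEproof}

The proof used only which terms vanish, so it gives a little more. The
\emph{independence structure} of a polymatroid $f$ is the set of triples
$(i,j|K)$, with $i\ne j$ and $K\subseteq N\setminus\{i,j\}$, such that
$I_f(i\lon j|K)=0$. Its \emph{dual} is obtained by replacing each $K$ with its
complement in $N\setminus\{i,j\}$.

\begin{corollary}
For every $n\ge5$, some entropic vector has an independence structure whose
dual is not the independence structure of any almost entropic polymatroid.
\end{corollary}
\begin{IEEEproof}
Take $h$ as above. A polymatroid with the dual structure makes the right side
of \eqref{eq:ineq} zero and the left side positive.
\end{IEEEproof}

\section{Discussion}

The first four rows of our table are the rows with $E=0$ in Kaced's example.
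Up to relabelling values, they form the classical four-atom distribution that
violates Ingleton's inequality, familiar from the work of Mat\'u\v{s} and
Studen\'y \cite{matus-studeny}. The idea of placing this distribution inside
the event $E=0$ is Kaced's.

What is new is the last two rows, together with the choice of inequality that
allows them. Those rows complete the first two to the four words of even parity
on $(B,C,E)$, which makes the last three terms of \eqref{eq:dual} exactly zero.
They cost nothing in the other terms, because $A$ and $D$ are constant on them.
The dual MMRV inequality asks instead for $A,B,E$ to be pairwise independent
given $CD$. There the two rows completing the parity would have $B=1-A$, and
would make $I(A\lon B|E)$ positive.

Although the proof does not need it, the size of the violation is
$I(C\lon D|E)=\frac53-\log_2 3\approx0.08$ bits.

Our argument uses the fifth variable in an essential way, and it does not
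recover the case $n=4$ of \cite{WLK}. It would be interesting to have an
equally short proof of that case.

\begin{thebibliography}{12}
\bibitem{WLK}
Wu, Liu, and Kang, the four-variable counterexample cited as reference~14 of
\cite{sun} and reproduced there in Remark~1. Our description follows that
account.
\end{thebibliography}

\end{document}
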